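\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\LARGE The Universality of a Mesoscopic\\[0.3em] Quantum Gravity Effect}\\
\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The isotropic Kodama state is known to be periodic in the volume of the universe, with a period of nuclear size. We prove that the period, $\Delta V=4\pi^2\ell_{pl}^2r_0$, requires neither isotropy nor a special state. It governs every finite energy solution of the Wheeler-DeWitt equation whose energy density obeys an operator form of the weak and strong energy conditions. This covers all diagonal class A Bianchi models and, uniformly in the regulator, a class of quantizations of vacuum gravity with no symmetry at all. For models with finitely many degrees of freedom we also find the large volume form of every state, and from it the contrast of the fringes. Once the spatial curvature can fluctuate, the fringes fade from the volume in every state. They persist in the dressed volume $V-\frac14r_0^2\int R\,dv$, with a contrast given by the overlap of the expanding and contracting amplitudes.
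\end{abstract}

\section{Three tests of a mesoscopic effect}

An interference pattern has a robust part and a fragile part. The spacing of the fringes is set by a wavelength and is hard to change. The contrast can be destroyed by a single degree of freedom that was left out of the model. When fringes are predicted by a model with only one degree of freedom, as is usual in quantum cosmology, the two parts have to be tested separately.

Such a prediction was made by Randono \cite{Randono}. He found that the isotropic Kodama state is an Airy function whose probability density oscillates with the volume $V$ of the universe. The period is of order $\ell_{pl}^2r_0$, where $r_0=\sqrt{3/\lambda}$ is the de Sitter radius, and it lies near the scale of the strong interaction. He left open the embedding of the state in a Hilbert space and the possible effect on matter.

Later work bears on this effect in three ways. First, the state itself is better understood. It is the Fourier transform of the Hartle-Hawking state \cite{Magueijo}, and it has anisotropic versions \cite{GP,AHM}. Most recently, Alexander and Blakey \cite{AB} found that to leading order in the anisotropy the Bianchi IX state is an Airy function times a Gaussian. Second, large volume solutions of the Wheeler-DeWitt equation have been constructed as formal expansions with a universal phase \cite{SS,HHH,Raju}. These expansions do not show that the solution with given data at finite volume takes such a form. Third, perturbations are known to decohere the expanding and contracting branches \cite{Halliwell,Kiefer,Nayeri}. Those calculations use Gaussian states on a WKB background.

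In this paper we put the effect to three tests, for all finite energy states and with no semi-classical approximation.
\begin{enumerate}
\item \emph{Is the period universal?} It is. An energy condition alone fixes it, for any number of degrees of freedom (Result \ref{r1}). This is a quantum counterpart of Wald's cosmic no-hair theorem \cite{Wald}. A scalar potential allows one period for each of its de Sitter critical values and no others (Result \ref{r4}).
\item \emph{Does every state split into two de Sitter branches?} In a large class of models it does, and the two amplitudes coordinatize a Hilbert space (Result \ref{r2}).
\item \emph{Do the fringes survive?} In the volume they generally do not. In a dressed volume, which is the same for all states, they do (Result \ref{r3}).
\end{enumerate}

\section{A falling particle with internal structure}

The analogy with free-fall used in \cite{Randono} extends far enough to suggest the answers. Give the particle an internal energy $e$, and fix the total energy $E$. Let $y=E/mg-z$ be the depth, and put $d=e/mg$ and $l=(\hbar^2/2m^2g)^{1/3}$. The component with internal energy $e$ is $Ai((d-y)/l)$. Far below the turning point its fringes are those of
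\begin{equation}
\sin^2\left(\tfrac23\,l^{-3/2}\left(v-\tfrac32\,d\,v^{1/3}\right)+\tfrac{\pi}{4}\right),\qquad v=y^{3/2}.
\end{equation}
All components have the same limiting period in $v$. However, their patterns slide past one another by an amount that grows like $v^{1/3}$, so a continuous spread in $e$ washes out the sum. The fringes come back if events are sorted by $v-\frac32dv^{1/3}$.

In cosmology $v$ becomes the volume and $d$ the spatial curvature. The difficulty is that the curvature is not conserved. It does not commute with the shear, both are unbounded, and the equation does not separate.

\section{Quantum de Sitter space with shear, curvature and matter}

We set $\hbar=c=1$, so that $G=\ell_{pl}^2$. On a slice of constant mean curvature $K$, the momentum conjugate to the volume is $p_V=-K/12\pi G$. The Hamiltonian constraint reads
\begin{equation}\label{constraint}
p_V^2=k^2+\frac{\rho}{6\pi G},\qquad k\equiv\frac{1}{4\pi\ell_{pl}^2r_0},
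\end{equation}
where $\rho$ collects the energy densities of matter, shear and spatial curvature. Let $\mathcal H$ be the separable Hilbert space of all variables other than $V$. The Wheeler-DeWitt equation for $\Psi(V)\in\mathcal H$ is
\begin{equation}\label{wdw}
\Psi''+A(V)\Psi=0,\qquad A(V)=\kappa(V)+Q(V),\qquad V\ge V_0>0,
\end{equation}
with a prime denoting $d/dV$. We have split the right side of (\ref{constraint}) into a real function $\kappa$ and an operator $Q$. We assume that for some $0<\epsilon\le1$ and $b\ge0$,
\begin{equation}\label{ec}
Q\ge0,\qquad VQ'\le-\epsilon Q,
\end{equation}
\begin{equation}\label{kappa}
\kappa\ge\tfrac12k^2,\qquad|\kappa-k^2|+V|\kappa'|\le bV^{-\epsilon}.
\end{equation}
Since the pressure is $p=-(V\rho)'$, condition (\ref{ec}) says that $\rho\ge0$ and $p\ge(\epsilon-1)\rho$. The strong energy condition is the case $\epsilon=2/3$. The function $\kappa$ absorbs bounded negative terms, such as positive spatial curvature. It also absorbs factor ordering, because any ordering of $p_V^2$ among powers of $V$ becomes $-\partial_V^2+\mathrm{const}/V^2$ when the wavefunction is multiplied by a power of $V$.

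The inequalities (\ref{ec}) are meant for quadratic forms. We take $Q(V)$ to be given by closed forms $q_V$ on a common dense domain $\mathcal D$, continuously differentiable in $V$ as bounded forms on $\mathcal D$. Data in $\mathcal D\times\mathcal H$ at any volume then determine a unique solution in $C^0(\mathcal D)\cap C^1(\mathcal H)\cap C^2(\mathcal D^*)$, and this solution obeys the energy identity \cite[Ch.~3, \S8]{LM}. We call these finite energy solutions \emph{states}. Following \cite{Randono}, we read
\begin{equation}
n(V)=\|\Psi(V)\|^2
\end{equation}
as the relative probability density of the volume.\footnote{Changing the lapse or the measure by a power of $V$ multiplies $n$ by that power, which does not affect the fringes at large volume. The Airy function $\psi(\mu)$ of \cite{Randono} corresponds to $\mathcal H=\mathbb C$, $V=\mu^{3/2}$ and $\Psi=V^{1/6}\psi$.} Two families of theories satisfy these assumptions.

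\subsection{Symmetry reduced models}\label{models}

Let $\cM$ be a complete Riemannian manifold, possibly with countably many components. Take $\mathcal H=L^2(\cM)$ and
\begin{equation}\label{mini}
A=-\frac{\nabla^2}{V^2}+P,\qquad P=k^2+\frac{U(x)}{V^{2/3}}+\frac{M(x)}{V}+\sum_j\frac{P_j(x)}{V^{s_j}}.
\end{equation}
The sum is finite, each $s_j>1$, and the coefficients $U,M,P_j$ are smooth and bounded below. They may grow arbitrarily fast. The domain $\mathcal D$ is the form closure of $C_c^\infty(\cM)$. If we move the infimum of each coefficient into $\kappa$, then (\ref{ec}) and (\ref{kappa}) hold with $\epsilon=2/3$ for large enough $V_0$.

The diagonal class A Bianchi models have $\cM=\mathbb R^2$, with $x=3\beta_\pm$ in Misner's variables, and
\begin{equation}
V^{-2/3}U=-\tfrac16k^2r_0^2R,
\end{equation}
where $R$ is the scalar curvature of the slice. Here $U$ is bounded below: $R\le0$ except in type IX, and there the round sphere maximizes $R$ at fixed volume \cite{Wald}. Dust of mass $m$ gives $M=m/6\pi G$, and radiation gives a term with $s_j=4/3$. A massless scalar adds a dimension to $\cM$. So does each of finitely many graviton modes kept to quadratic order, which also adds a positive quadratic term to $U$.

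\subsection{Gravity without symmetry}\label{full}

Now take vacuum gravity on a closed three-manifold that admits no metric with $R\ge0$, for example a hyperbolic manifold. We use the constant mean curvature reduction in the form given in \cite{MM}. A point $z$ of the reduced phase space is a metric $\tilde g$ of scalar curvature $-1$ together with a transverse traceless tensor $\tilde\sigma$, modulo diffeomorphisms. The pair $(V,p_V)$ commutes with $z$. The physical metric is $\varphi^4\tilde g$, and the shear obeys $|\sigma|^2=\varphi^{-12}|\tilde\sigma|^2$. With $\tau=\frac23K^2-2\lambda$, the local constraint $R-|\sigma|^2+\tau=0$ becomes
\begin{equation}\label{lich}
-8\tilde\nabla^2\varphi-\varphi+\tau\varphi^5=|\tilde\sigma|^2\varphi^{-7}.
\end{equation}
This has exactly one positive solution for each $\tau>0$, and none for $\tau\le0$ \cite{MM}.

Hold $z$ fixed and put $u=\partial_\tau\ln\varphi$. In the physical metric we have $\partial_\tau R=-8\nabla^2u-4Ru$ and $\partial_\tau|\sigma|^2=-12u|\sigma|^2$, so the constraint gives
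\begin{equation}
\left(-8\nabla^2+8|\sigma|^2+4\tau\right)u=-1 .
\end{equation}
The operator is invertible, so the implicit function theorem justifies the differentiation. The maximum principle gives $-1/4\tau\le u<0$. Since $dV/d\tau=6\int u\,dv$, we find $-3V/2\tau\le dV/d\tau<0$. Evaluating (\ref{lich}) at the minimum and maximum of $\varphi$ shows that $V\to\infty$ as $\tau\to0$ and $V\to0$ as $\tau\to\infty$. We can therefore solve for $\tau(V,z)$, and the one remaining constraint is
\begin{equation}\label{global}
p_V^2=k^2+\frac{\tau(V,z)}{96\pi^2G^2},\qquad\tau>0,\qquad V\partial_V\tau\le-\tfrac23\tau .
\end{equation}
The last inequality is the monotonicity of the reduced Hamiltonian found by Fischer and Moncrief \cite{FM}, and extended to $\lambda>0$ in \cite{FK,MM}. A single global constraint of this kind is also used in shape dynamics \cite{GGK}.

Inequalities like these pass to the quantum theory whenever the quantization is \emph{positive}, as coherent state quantization is. By this we mean that $\hat f=\int f(z)\,d\Pi(z)$ for a positive operator valued measure $\Pi$ of total mass at most one. As a regulator we let $\Pi$ be supported on an arbitrary compact set of smooth data. Then $Q=\hat\tau/96\pi^2G^2$ is bounded and continuously differentiable. Conditions (\ref{ec}) and (\ref{kappa}) hold with $\epsilon=2/3$ and $b=0$, whatever the choice of $\Pi$.

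\section{Large volume analysis of the states}

\subsection{A universal mesoscopic period}\label{period}

In this subsection we use only (\ref{wdw})--(\ref{kappa}). Write $q(V)=q_V(\Psi(V))$, and define
\begin{equation}
E=\|\Psi'\|^2+\kappa n+q,\qquad I=n+\langle\Psi',A^{-1}\Psi'\rangle .
\end{equation}
We normalize $E(V_0)=1$. All constants below depend only on $k,\epsilon,b$ and $V_0$. The equation of motion and (\ref{ec}) give
\begin{align}
E'&=\kappa'n+q_V'(\Psi)\le CV^{-1-\epsilon}E-\epsilon q/V,\label{dE}\\
I'&=-\kappa'\|A^{-1}\Psi'\|^2-q'_V(A^{-1}\Psi')\ge-CV^{-1-\epsilon}I.\label{dI}
\end{align}
Hence $E\le C$ and $I\ge I(V_0)/C>0$. The departure from de Sitter space is measured by
\begin{equation}
F=E-\kappa I=q+\langle\Psi',B\Psi'\rangle,\qquad B=Q(\kappa+Q)^{-1}.
\end{equation}
Note that $0\le B\le1$ and $B\le Q/\kappa$. From (\ref{dE}) and (\ref{dI}) we have $F'\le q'_V(\Psi)+CV^{-1-\epsilon}$. Therefore, for $X\le X_1$,
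\begin{equation}\label{mono}
F(X_1)+\int_X^{X_1}|q'_V(\Psi)|\,dV\le F(X)+CX^{-\epsilon},\qquad|q_V'(\Psi)|\ge\frac{\epsilon q}{V}.
\end{equation}

The loss term in (\ref{mono}) controls $q$, but not the part of $F$ that involves $\Psi'$. To control that part, we show that $\Psi'$ is close to $-k$ times the value of $\Psi$ a quarter wavelength earlier. Let $h=\pi/2k$ and $X\ge\max(h,V_0)$. Denote the average over $V\in[X,2X]$ by a bar, and put
\begin{equation}
\eta=X^{-\epsilon}+\frac1X\int_X^{3X}q\,dV,\qquad c(s)=\overline{\re\langle\Psi(V+s),\Psi(V)\rangle},\quad0\le s\le h.
\end{equation}
The forms $q_V$ are positive and decrease with $V$, so the Cauchy-Schwarz inequality gives
\[
|q_{V+s}(\Psi(V+s),\Psi(V))|\le\sqrt{q(V+s)\,q(V)} .
\]
Equation (\ref{wdw}) then shows that $d^2c/ds^2+k^2c=O(\eta)$. At $s=0$ we have $c=\overline n$ and $dc/ds=\frac12\overline{n'}=O(1/X)$. Thus $dc/ds=-k\overline n+O(\eta)$ at $s=h$. Next we average the identity
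\begin{equation}\label{virial}
n''=2\|\Psi'\|^2-2\kappa n-2q .
\end{equation}
Since $n'$ is bounded, this gives $\overline{\|\Psi'\|^2}=k^2\overline n+O(\eta)$. Shifting the argument by $h$ changes this average by $O(1/X)$. Expanding the square, we obtain
\begin{equation}\label{quarter}
\overline{\|\Psi'(V+h)+k\Psi(V)\|^2}=k^2\overline n+k^2\overline n-2k^2\overline n+O(\eta)=O(\eta).
\end{equation}
The two bounds on $B$, together with $q_{V+h}\le q_V$, give
\[
F(V+h)\le q(V+h)+2\|\Psi'(V+h)+k\Psi(V)\|^2+4q(V).
\]
By (\ref{quarter}), it follows that $\overline{F(V+h)}\le C\eta$.

We now use (\ref{mono}) twice. It gives $F(3X)\le\overline{F(V+h)}+CX^{-\epsilon}\le C\eta$, and it gives $\eta\le\frac3\epsilon[F(X)-F(3X)]+CX^{-\epsilon}$. Together these yield $F(3X)\le C_1[F(X)-F(3X)]+CX^{-\epsilon}$, that is,
\begin{equation}
F(3X)\le\theta F(X)+CX^{-\epsilon},\qquad\theta=\frac{C_1}{1+C_1}<1 .
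\end{equation}
Choose $0<\gamma<\epsilon$ with $3^{-\gamma}>\theta$. Iteration gives $q\le F\le CV^{-\gamma}$.

By (\ref{dE}) and (\ref{mono}) we now have $\int_V^\infty|E'|\le CV^{-\gamma}$. So $E=2k^2N+O(V^{-\gamma})$ for a constant $N$, which is positive because $E\ge\kappa I$. Equation (\ref{virial}) becomes
\[
n''+4k^2(n-N)=O(V^{-\gamma}).
\]
Define $Z=e^{-2ikV}(n-N+n'/2ik)$. Then $n=N+\re(Ze^{2ikV})$, and $2ikZ'=e^{-2ikV}[n''+4k^2(n-N)]$. We have proved the following.

\begin{result}\label{r1}
Assume (\ref{ec}) and (\ref{kappa}). There are constants $C,\gamma>0$, depending only on $k,\epsilon,b,V_0$, with the following property. Every state with $E(V_0)=1$ obeys $\langle\Psi,Q\Psi\rangle\le CV^{-\gamma}$ and
\begin{equation}\label{law}
n(V)=N+\re\!\left[Z(V)\,e^{2\pi iV/\Delta V}\right],\qquad|Z'(V)|\le CV^{-\gamma},
\end{equation}
where $N>0$ is constant and
\begin{equation}\label{DV}
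\Delta V=\frac{\pi}{k}=4\pi^2\ell_{pl}^2r_0 .
\end{equation}
\end{result}

Near a large volume $V$, then, the distribution is a constant plus a single sinusoid, coherent over any number of periods small compared to $V^\gamma$. The constants do not depend on $\mathcal H$ or $Q$. In the theory of section \ref{full} they are the same for every positive quantization and every regulator.

Fringes of nearly full contrast occur in all of these theories. Fix a nonzero $\psi\in\mathcal D$ and impose $\Psi(X)=\psi$, $\Psi'(X)=0$. As $X\to\infty$ we have $F(X)=q_X(\psi)\to0$. The estimate (\ref{mono}), applied from $X$ onward, gives $N\to\frac12\|\psi\|^2$, and so $|Z(X)|/N\to1$.

With $\lambda\approx1.1\times10^{-52}\,\mathrm m^{-2}$ the period is\footnote{The value $8\pi^4\ell_{pl}^2r_0$ quoted in \cite{Randono} is larger by a factor of $2\pi^2$. The variable $\mu^{3/2}=L^3a^3$ used there already contains the fiducial volume, so it is the physical volume with no further factor.}
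\begin{equation}
\Delta V\approx1.7\times10^{-42}\,\mathrm m^3,\qquad(\Delta V)^{1/3}\approx1.2\times10^{-14}\,\mathrm m .
\end{equation}

\subsection{The two branches}\label{branches}

Result \ref{r1} leaves open what happens to the amplitude $Z$ of a fixed state as $V\to\infty$. We can settle this for the models (\ref{mini}). The curvature and dust terms decay too slowly to be integrable in $V$, so they correct the phase, as the Coulomb potential does in Dollard's scattering theory \cite{Dollard}. We define the \emph{dressed volume}
\begin{equation}\label{dressed}
\cV=V+\frac{3V^{1/3}U}{2k^2}+\frac{M\ln V}{2k^2}=V-\frac{r_0^2}{4}\int R\,dv+\frac{4\pi}{3}Gmr_0^2\ln V ,
\end{equation}
with a fixed unit of volume inside the logarithm. The first two terms on the right are the phase found in the formal expansions \cite{SS,HHH,Raju}. Put
\begin{equation}\label{fpm}
f_\pm(V)=\tfrac12e^{\mp ik\cV}\left(\Psi\pm\frac{\Psi'}{ik}\right),\qquad\text{so that}\quad\Psi=e^{ik\cV}f_+(V)+e^{-ik\cV}f_-(V).
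\end{equation}
By section \ref{period}, $\|f_+(V)\|^2+\|f_-(V)\|^2=\frac12(n+\|\Psi'\|^2/k^2)$ tends to $N$. We say that $\Psi$ \emph{settles} if both $f_\pm(V)$ converge in $L^2(\cM)$, and we now prove that every state settles. From here on, constants may depend on the model and the state.

If $\Psi''+A\Psi=S$, the computation leading to (\ref{dE}) gives
\begin{equation}\label{source}
\|f_\pm(V)\|\le C\sqrt{E(V)}\le C\left(\sqrt{E(X)}+\int_X^V\|S\|\right),\qquad V\ge X,
\end{equation}
with $C$ independent of $\Psi$ and $X$. This has two consequences. First, it suffices to treat data in $C_c^\infty$, which are dense. For these the solution is smooth and, by finite propagation speed, compactly supported at each $V$. Second, if all states of a model settle, then so does every solution with a source obeying $\int^\infty\|S\|\,dV<\infty$. To see this, compare it with the state that has the same data at a large volume $X$.

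\emph{Compactly supported coefficients.} Suppose first that $U,M,P_j\in C_c^\infty$. The function $\nabla^2\Psi$ solves the equation with source $-[\nabla^2,P]\Psi$. Since $\|\nabla\Psi\|^2\le\|\Psi\|\,\|\nabla^2\Psi\|$, this source has norm at most $CV^{-2/3}(1+\|\nabla^2\Psi\|^{1/2})$. Let $y(V)=1+\sup_{[V_0,V]}\|\nabla^2\Psi\|$. Then (\ref{source}) gives $y\le C+CV^{1/3}y^{1/2}$, and hence
\begin{equation}\label{lap}
V^{-2}\|\nabla^2\Psi\|\le CV^{-4/3}.
\end{equation}
Let $\omega=k\,\partial_V\cV$, which tends to $k$ uniformly, and put $u_\pm=\frac12e^{\mp ik\cV}(\Psi\pm\Psi'/i\omega)$ for large $V$. Differentiating,
\begin{equation}
u_\pm'=\pm\frac{e^{\mp ik\cV}}{2i\omega}\left[\frac{\nabla^2\Psi}{V^2}+(\omega^2-P)\Psi-\frac{\omega'}{\omega}\Psi'\right].
\end{equation}
We have $\omega^2-P=O(V^{-4/3}+\sum_jV^{-s_j})$ and $\omega'=O(V^{-5/3})$. With (\ref{lap}), this makes $\|u'_\pm\|$ integrable. So $u_\pm$ converges, and $\|u_\pm-f_\pm\|\to0$. The state settles.

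\emph{General coefficients.} Let $\chi\in C_c^\infty(\cM)$ with $0\le\chi\le1$. Multiply $U,M,P_j$ by a cutoff equal to one on the support of $\chi$, which leaves $\cV$ unchanged there. Then $\chi\Psi$ solves the cut off equation with source
\[
S=-V^{-2}(2\nabla\chi\cdot\nabla\Psi+\Psi\nabla^2\chi).
\]
Result \ref{r1} gives $V^{-2}\|\nabla\Psi\|\le V^{-1}\sqrt q\le CV^{-1-\gamma/2}$, so this source is integrable. Hence $\chi f_\pm(V)$ converges.

\emph{No escape to infinity in $\cM$.} Let $e=|\Psi'|^2+V^{-2}|\nabla\Psi|^2+P|\Psi|^2$. For a smooth weight $\zeta(x)$, integration by parts gives
\begin{equation}\label{local}
\frac{d}{dV}\int\zeta e=-\frac{2}{V^2}\,\re\!\int\Psi'^{\,*}\,\nabla\zeta\cdot\nabla\Psi+\int\zeta\left(P'|\Psi|^2-\frac{2|\nabla\Psi|^2}{V^3}\right).
\end{equation}
Take $\zeta=1-\chi$. Since $P'\le\kappa'\le CV^{-5/3}$, the right side is at most $CV^{-1-\gamma/2}\sup|\nabla\chi|+CV^{-5/3}\int\zeta e$. Gronwall's inequality gives, for all $V$,
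\begin{equation}
\|(1-\chi)f_\pm(V)\|^2\le C\int\zeta e\le C\left(\sup|\nabla\chi|+\int\zeta e\,\Big|_{V_0}\right),
\end{equation}
with $C$ independent of $\chi$. Because $\cM$ is complete, $\chi$ can be chosen equal to one on any given compact set and with arbitrarily small gradient. The right side is then arbitrarily small, so $f_\pm(V)$ is a Cauchy family. Every state settles.

\emph{The possible limits.} For $g_\pm\in C_c^\infty$, the function $\Phi=e^{ik\cV}g_++e^{-ik\cV}g_-$ obeys $\|\Phi''+A\Phi\|=O(V^{-4/3}+\sum_jV^{-s_j})$. By (\ref{source}), the state with the same data as $\Phi$ at $V=X$ has limits that tend to $g_\pm$ as $X\to\infty$. So the limits form a dense set. They also determine the state, since $N>0$ unless $\Psi=0$.

\begin{result}\label{r2}
For every state of a model (\ref{mini}) there are $f_\pm\in L^2(\cM)$, the limits of (\ref{fpm}), such that
\begin{equation}\label{twobranch}
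\left\|\Psi(V)-e^{ik\cV}f_+-e^{-ik\cV}f_-\right\|\to0,\qquad N=\|f_+\|^2+\|f_-\|^2 .
\end{equation}
The map $\Psi\mapsto(f_+,f_-)$ extends to a unitary map from the completion of the space of states in the norm $\sqrt N$ onto $L^2(\cM)\oplus L^2(\cM)$.
\end{result}

Since $p_V=-K/12\pi G$, the amplitude $f_-$ describes expansion and $f_+$ contraction. No smallness of the anisotropy has been assumed, and Bianchi types VIII and IX are included.

\subsection{Where the fringes go}\label{fringes}

Restrict the weight $|\Psi|^2\,dV\,dx/NX$ to $X\le V\le2X$. By (\ref{law}) its total mass tends to one as $X\to\infty$. We compute the distribution, under this weight, of
\begin{equation}\label{trial}
w=\cV-\alpha_1V^{1/3}U-\alpha_2M\ln V .
\end{equation}
The dressed volume is the case $\alpha_1=\alpha_2=0$. The ordinary volume is the case $\alpha_1=3/2k^2$, $\alpha_2=1/2k^2$.

We measure errors in total variation, which cannot increase when we pass from a measure to the distribution of a function. Replacing $\Psi$ by the two-branch form (\ref{twobranch}) costs $o(1)$. Cutting $f_\pm$ off to a large compact set costs an arbitrarily small amount, uniformly in $X$. On that set we change variables from $V$ to $w$ at fixed $x$. The Jacobian is $1+O(X^{-2/3})$, and $V=w+O(X^{1/3})$. The shift of the endpoints is therefore negligible, and
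\[
\cV=w+\alpha_1w^{1/3}U+\alpha_2M\ln w+O(X^{-1/3}).
\]
We integrate over $x$ and remove the cutoff. Up to $o(1)$ in total variation, the distribution of $w$ is
\begin{equation}\label{dist}
\left[1+\frac2N\,\re\!\left(e^{2ikw}J(w)\right)\right]\frac{dw}{X},\qquad X\le w\le2X,
\end{equation}
where
\begin{equation}
J(w)=\int f_-^*f_+\,e^{2ik(\alpha_1w^{1/3}U+\alpha_2M\ln w)}\,dx .
\end{equation}

For the dressed volume, $J=\langle f_-,f_+\rangle$ is constant. Suppose instead that $\alpha_1\ne0$ and that $\nabla U\ne0$ almost everywhere. Then $f_-^*f_+$ can be approximated in $L^1$ by smooth functions with compact support in the set $\nabla U\neq0$. For such a function, one integration by parts along $\nabla U$ bounds the integral by $Cw^{-1/3}\ln w$. Hence $J(w)\to0$. The same argument applies to the cross term of $\langle\Psi,g\Psi\rangle$ at fixed $V$, for any bounded function $g(x)$.

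\begin{result}\label{r3}
Take any nonzero state of a model (\ref{mini}). Up to an error that vanishes in total variation as $X\to\infty$, the dressed volume is distributed on $[X,2X]$ as
\begin{equation}\label{contrast}
\left[1+\mathcal C\cos\left(\frac{2\pi\cV}{\Delta V}+\delta\right)\right]\frac{d\cV}{X},\qquad\mathcal Ce^{i\delta}=\frac{2\langle f_-,f_+\rangle}{\|f_+\|^2+\|f_-\|^2}.
\end{equation}
If $\nabla U\ne0$ almost everywhere, then every variable (\ref{trial}) with $\alpha_1\neq0$, including $V$, becomes uniformly distributed in the same sense. In that case $\langle\Psi,g\Psi\rangle\to\int g\,(|f_+|^2+|f_-|^2)\,dx$ for every bounded function $g(x)$, and in particular $n(V)\to N$.
\end{result}

The condition on $U$ holds in Bianchi types II, VI$_0$, VII$_0$, VIII and IX, where $U$ is analytic and not constant. It also holds as soon as one graviton mode is added to an isotropic model. The fringes of \cite{Randono} persist in $V$ because $U$ is a constant there.

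The contrast $\mathcal C$, on the other hand, is nonzero on an open dense subset of the Hilbert space. It equals one exactly when $f_+$ and $f_-$ differ by a constant phase. So in these models the decoherence found for Gaussian states in \cite{Halliwell,Kiefer,Nayeri} occurs in every state, and its growth with the volume is undone by one state independent change of variable.

\subsection{Scalar potentials}\label{potentials}

A scalar potential violates (\ref{ec}) and changes the effective cosmological constant, so it needs a separate argument. Add to a model (\ref{mini}) scalar fields $\phi\in\mathbb R^d$, so that
\begin{equation}
A=\kappa(V)+Q(V)+W(\phi).
\end{equation}
Here $Q$ includes $-V^{-2}\nabla_\phi^2$, and $6\pi GW$ is the potential energy density. We assume that $W\ge0$ is smooth, tends to infinity with $|\phi|$, and has finitely many critical values $W_j$. Each critical value defines a de Sitter radius $r_j$ through
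\[
k_j^2\equiv k^2+W_j=(4\pi\ell_{pl}^2r_j)^{-2}.
\]
Classically, Hubble friction drives the field to a critical point \cite{Rendall}. We now prove a quantum version of this.

Write $\langle v\rangle=\langle\Psi,v\Psi\rangle$, and write $u\approx0$ if the average of $|u|$ over $[X,2X]$ tends to zero. We add $\langle W\rangle$ to $E$, and $W$ to $P$. Then (\ref{dE}), (\ref{dI}) and (\ref{local}) still hold. So $E$ is bounded and $\int^\infty q\,dV/V<\infty$, which implies $q\approx0$. The distribution does not fade away. Indeed $\|(A^{-1})'\|=O(1/V)$ in these models, so the bounded function $\re\langle\Psi',A^{-1}\Psi\rangle$ has derivative $I-2n+O(1/V)$. Thus $\overline n=\frac12\overline I+O(1/X)$ stays above a positive constant.

Take $\chi\in C_c^\infty(\mathbb R^d)$, and put $\xi=\chi^2\nabla_\phi W$ and $T=\xi\cdot\nabla_\phi+\frac12\nabla_\phi\cdot\xi$. The operator $T$ is antisymmetric, and it commutes with every term of $A$ except $W$ and $\nabla_\phi^2$. Its commutator with $\nabla^2_\phi$ is a second order operator whose coefficients are compactly supported in $\phi$. So $\Xi=\re\langle\Psi',T\Psi\rangle$ obeys
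\begin{equation}
\Xi'=\tfrac12\left\langle\chi^2|\nabla_\phi W|^2\right\rangle+O(q+V^{-2}),\qquad|\Xi|\le C(1+V\sqrt q).
\end{equation}
This identity, like (\ref{local}), is derived for smooth data and extends to all states by continuity in the energy norm. Multiply it by $X^{-1}$ times a non-negative bump function of $V/X$ equal to one on $[1,2]$, and integrate by parts. Since $q\approx0$, we find $\langle\chi^2|\nabla_\phi W|^2\rangle\approx0$.

Let $v(\phi)$ be bounded and continuous, and let it vanish at all critical points of $W$. For each $\beta>0$ there are $\chi$ and $C$ with $|v|\le\beta(1+W)+C\chi^2|\nabla_\phi W|^2$. As $E$ is bounded, it follows that
\begin{equation}\label{crit}
\langle v\rangle\approx0 .
\end{equation}
Choose smooth compactly supported functions $g_j(W)$ with $g_j(W_i)=\delta_{ij}$. Put $n_j=\langle g_j\rangle$ and $E_j=\int g_je$. By (\ref{crit}) we have $n-\sum_jn_j\approx0$, and by (\ref{local}) we have $E_j'=O(1/V)$. The weighted form of (\ref{virial}) is
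\begin{equation}
n_j''+4k_j^2n_j-2E_j=-4\langle g_j\,(W-W_j)\rangle+O(q+V^{-2/3})\approx0,
\end{equation}
where we used (\ref{crit}) again. Solve this oscillator equation on an interval of fixed length. Then $n_j$ is a constant plus a sinusoid of frequency $2k_j$. The error is at most $C/V$ plus a constant times the integral of the modulus of the right side over the interval. Averaging over the position of the interval gives our last result.

\begin{result}\label{r4}
Let $W$ be as above, and take any state and any $L>0$. Let $d_L(V)$ be the distance in $L^1([V,V+L])$ from $n$ to the span of the constants and the sinusoids with periods $\Delta V_j=4\pi^2\ell_{pl}^2r_j$. Then the average of $d_L$ over $[X,2X]$ tends to zero as $X\to\infty$.
\end{result}

For a massive field, with or without a positive quartic coupling, the only critical value is zero and the only possible period is again (\ref{DV}).

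\subsection{The Kodama state}

Finally we return to the state in which the effect was found. Graham and Paternoga \cite{GP} give its Bianchi IX form. Their factor ordering adds a term that is unbounded below, so Result \ref{r2} does not apply. We use instead the saddle point expansion, as they do, on a bounded range of anisotropies. This subsection is an illustration at that level of approximation, and nothing above depends on it.

Let $a_i$ be the three scale factors in units of $r_0$, and define the constant $\nu$ by $kV=2\nu a_1a_2a_3$. With sums over cyclic $(i,j,l)$, the state is
\begin{equation}
\psi=\int d^3\!\mathcal A\;\exp\nu\left[\sum a_ja_l(\mathcal A_i-\Gamma_i)+Y(\mathcal A)\right],\qquad\Gamma_i=\frac{a_j^2+a_l^2-a_i^2}{2a_ja_l},
\end{equation}
where $Y(\mathcal A)=\mathcal A_1\mathcal A_2\mathcal A_3-\frac12\sum\mathcal A_i^2$ is the Chern-Simons functional. Setting $\mathcal A_i=\Gamma_i+K_i$, the bracket becomes
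\[
Y(\Gamma)+\sum a_ja_lK_i+K_1K_2K_3+\sum\left(\Gamma_iK_jK_l-\tfrac12K_i^2\right)+\sum(\Gamma_j\Gamma_l-\Gamma_i)K_i .
\]
Because $\Gamma_ja_l+\Gamma_la_j=a_i$, the quadratic term and its gradient vanish at $K_i=\pm ia_i$. The two complex saddles therefore lie within $O(V^{-1/3})$ of these points. The last sum is evaluated with $\sum(\Gamma_j\Gamma_l-\Gamma_i)a_i=-\frac12r_0^2R\,a_1a_2a_3$, and the Hessian determinant is proportional to $V$ at leading order. The two saddles thus contribute to $\Psi=V^{1/2}\psi$ constant multiples of
\begin{equation}
e^{\nu Y(\Gamma)}\,e^{\pm ik\cV}\left(1+O(V^{-1/3})\right).
\end{equation}

The counterpart of the Airy function is a real combination of these two terms. The profile $e^{\nu Y(\Gamma)}$ is real and depends only on the anisotropy, so $f_+$ and $f_-$ differ by a constant phase. The argument of section \ref{fringes} uses only the two-branch form. It shows that this state loses its fringes in $V$, and that it has $\mathcal C=1$ in $\cV$.

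\section{Concluding Remarks}

The scale $4\pi^2\ell_{pl}^2r_0$ is a property of the Hamiltonian constraint with a positive cosmological constant. It is the only period that the volume distribution can have at large volume under the energy condition (\ref{ec}), whatever the state and however many degrees of freedom are kept. Where we can follow the contrast, the variable that carries lasting fringes is the dressed volume (\ref{dressed}).

This limits the observational prospects raised in \cite{Randono}. The fringes require both an expanding and a contracting amplitude. Even when both are present, Result \ref{r3} shows that with fluctuating curvature no bounded function of the matter and anisotropy variables keeps an oscillation in $V$. To see the fringes one would have to resolve the particular combination $\cV$ to within $\Delta V$.

Several questions remain open. In the theory without symmetry we have treated one class of spatial topologies and regulated positive quantizations. Our bounds are uniform in the regulator, but we have not constructed a limit in which it is removed. For that theory, and for models with a scalar potential, we have found the allowed periods but not the limiting contrast. Loop quantizations, in which (\ref{wdw}) becomes a difference equation, also lie outside our assumptions.

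\end{document}
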